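\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newcommand{\GpI}{\textsc{GpI}\xspace}
\newcommand{\GpEpi}{\textsc{GpEpi}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Cop}[2]{\mathrm{Coprime}(#1,#2)}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\ElemAb}{\mathrm{ElemAb}}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title{Simple Algorithms for Finite Group Epimorphism Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \textsc{Group Epimorphism Problem} (\GpEpi), the input is a pair of finite groups $G,H$, given by Cayley tables, and the question is whether $H$ is a homomorphic image of $G$. Grochow, Srivastava, and Thakkar recently solved this problem in polynomial time for three classes of groups. We give short proofs of all three results, and strengthen two of them. The cases we cover are:
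\begin{itemize}
\item $G$ is a coprime extension of an Abelian group by a cyclic group. Here the algorithm is greedy, and its analysis needs only textbook algebra.
\item $G$ is a coprime extension of any Abelian group by an elementary Abelian group.
\item $G$ is arbitrary and $H$ has no nontrivial Abelian normal subgroup.
\end{itemize}
In the last two cases we reduce the problem to at most $|G|$ calls to a known isomorphism test.
\end{abstract}

\section{Introduction}
The Group Isomorphism problem (\GpI) for Cayley tables of order $n$ can be solved in time $n^{\log n+O(1)}$, by trying all images of a small generating set \cite{Miller}. Polynomial-time algorithms are known for a number of structured classes, among them several kinds of coprime extensions \cite{LeGall,QST,BQ} and the \emph{Fitting-free} groups, which have no nontrivial Abelian normal subgroup \cite{BCGQ,BCQ}.

The \textsc{Group Epimorphism Problem} (\GpEpi) replaces the isomorphism by a surjective homomorphism $G\to H$. It has been studied mostly for finitely presented groups; see \cite{ESW} and the references there. For Cayley tables, it contains \GpI as the case $|G|=|H|$. The new difficulty is that the kernel is unknown, and $G$ can have $n^{\Theta(\log n)}$ normal subgroups. Grochow, Srivastava, and Thakkar \cite{GST} overcame this difficulty for three classes of groups. The purpose of this paper is to show that much less machinery suffices.

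\subsection{Our Contributions}
We keep the notation of \cite{GST}. The class $\Cop{\mathrm X}{\mathrm Y}$ consists of the groups $A\rtimes K$ with $A\in\mathrm X$, $K\in\mathrm Y$, and $\gcd(|A|,|K|)=1$. The Abelian, cyclic, and elementary Abelian groups form the classes $\Ab$, $\Cyc$, and $\ElemAb$. All algorithms are deterministic.

\subparagraph*{Epimorphisms from $\Cop{\Ab}{\Cyc}$.}
Our main contribution is a new proof of the following result, which is \cite[Theorem~1]{GST}.

\begin{theorem}\label{thm:cyc}
Given $G\in\Cop{\Ab}{\Cyc}$ and any finite group $H$, one can decide in polynomial time whether an epimorphism $G\to H$ exists, and construct one if it does.
\end{theorem}

The proof in \cite{GST} starts from an epimorphism version of Taunt's criterion \cite{Taunt} and an algorithm for Hall subgroups \cite{QST}. It then decomposes two modules into indecomposables and matches the summands in a bipartite graph. Along the way it uses Th\'evenaz's structure theory \cite{Thevenaz}, two algorithms for modules \cite{CT,CIK}, and Le Gall's isomorphism test \cite{LeGall}.

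We use none of these. Write $G=A\rtimes\gen{x}$. We pick $a_1,a_2,\ldots\in A$ greedily, each with the largest normal closure that meets the product of the earlier ones trivially. We pick $b_1,b_2,\ldots$ in the corresponding subgroup of $H$ by the same rule. We prove that if there is any epimorphism, then there is one with $a_i\mapsto b_i$ for all $i$. It remains only to try each element of $H$ as the image of $x$.

The reason this works is that $A$ is a module over a principal ideal ring. The classical theory of bases and invariant factors of finite Abelian groups (see \cite{Rotman}) therefore carries over to $A$. That theory is not new, and the cyclic decomposition it gives is also contained in \cite{Thevenaz}. What we add is the observation that the bases can be found greedily from normal closures alone, and that they already specify the epimorphism on $A$. We prove what we need in full in Section~\ref{sec:condition}.

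\subparagraph*{Epimorphisms from $\Cop{\Ab}{\ElemAb}$.}
The same greedy basis gives the next result.

\begin{theorem}\label{thm:elem}
\GpEpi can be decided in polynomial time for pairs $(G,H)$ with $G\in\Cop{\Ab}{\ElemAb}$.
\end{theorem}

This contains \cite[Corollary~1 and Theorem~4]{GST}, where the normal Hall subgroup must be a product of elementary Abelian groups. The general Abelian case was left open there. The earlier proof passes through a problem on representations and then through \textsc{Code Isomorphism}. Ours lists $|A|$ normal subgroups and calls the isomorphism test of \cite{QST}, which itself rests on \textsc{Code Isomorphism}.

\subparagraph*{Epimorphisms onto Fitting-free groups.}
Our last result places no condition on $G$.

\begin{theorem}\label{thm:ff}
\GpEpi can be decided in polynomial time for pairs $(G,H)$ with $H$ Fitting-free.
\end{theorem}

\begin{corollary}\label{cor:noab}
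\GpEpi can be decided in polynomial time for pairs $(G,H)$ in which no composition factor of $G$ is Abelian.
\end{corollary}

Corollary~\ref{cor:noab} is \cite[Theorem~5]{GST}. Theorem~\ref{thm:ff} removes the bound on Abelian width from \cite[Corollary~2]{GST} and answers \cite[Open Question~3(1)]{GST}. As in \cite{GST}, we run through the subsets of a chief series and call the isomorphism test of \cite{BCQ}. The simplification comes from intersecting the centralizers of the chosen factors, in place of assembling a kernel from the factors themselves.

\subparagraph*{Organization.}
Section~\ref{sec:prelim} lists the facts that we use without proof. Section~\ref{sec:condition} analyzes greedy bases. Theorems~\ref{thm:cyc}, \ref{thm:elem}, and~\ref{thm:ff} are proved in Sections~\ref{sec:cyc}, \ref{sec:elem}, and~\ref{sec:ff}. Section~\ref{sec:conclusion} poses two questions.

\section{Preliminaries}\label{sec:prelim}
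All groups, rings, and modules are finite, and $n=\max(|G|,|H|)$.

\subparagraph*{Group theory.}
Generated subgroups, normal closures, centralizers, and quotients can be computed from a Cayley table in polynomial time. A smallest normal closure of a nonidentity element is a minimal normal subgroup, so a chief series can be computed as well.

Given generators $g_i$ of $G$ and elements $h_i\in H$, we can test in polynomial time whether $g_i\mapsto h_i$ extends to an epimorphism. Indeed, it extends to a homomorphism exactly when the pairs $(g_i,h_i)$ generate a subgroup of order $|G|$ in $G\times H$, and this subgroup is then the graph of the homomorphism.

\subparagraph*{Rings and modules.}
We use two textbook facts. First, a finite commutative ring is a direct product of local rings, each with a nilpotent maximal ideal \cite[Chapter~8]{AM}. Second, if $K$ is an Abelian group and the prime $p$ does not divide $|K|$, then $\F_p[K]$ is a direct product of fields (Maschke's theorem). For an element $a$ of an $R$-module, $\Ann(a)$ denotes the ideal $\{r\in R: ra=0\}$.

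\subparagraph*{Isomorphism tests.}
Theorems~\ref{thm:elem} and~\ref{thm:ff} each include an isomorphism test as the special case $|G|=|H|$. We take these two special cases from the literature. Neither is used for Theorem~\ref{thm:cyc}.

\begin{fact}[Qiao, Sarma, and Tang \cite{QST}]\label{fact:qst}
Isomorphism of two groups in $\Cop{\Ab}{\ElemAb}$, given by Cayley tables, can be decided in polynomial time.
\end{fact}

\begin{fact}[Babai, Codenotti, and Qiao \cite{BCQ}]\label{fact:bcq}
Isomorphism of two Fitting-free groups, given by Cayley tables, can be decided in polynomial time.
\end{fact}

\section{A greedy condition for module epimorphisms}\label{sec:condition}
Throughout this section $K$ is an Abelian group, $e$ is a positive integer coprime to $|K|$, and $R=(\Z/e\Z)[K]$. This ring appears only in the analysis; the algorithms never construct it.

\begin{lemma}\label{lem:ring}
Each local factor $S$ of $R$ has maximal ideal $pS$ for some prime $p$, and every ideal of $S$ has the form $p^jS$. In particular, every ideal of $R$ is principal.
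\end{lemma}

\begin{proof}
Let $p$ be the characteristic of the residue field of $S$. Then $p$ divides $e$, so $S/pS$ is a quotient of $\F_p[K]$, which is a product of fields. As $S/pS$ is local, it is a field. Thus $pS$ is the maximal ideal. Since $p$ is nilpotent in $S$, every element of $S$ is a unit times a power of $p$, and the claims follow.
\end{proof}

\begin{definition}\label{def:greedy}
A sequence $a_1,a_2,\ldots$ in an $R$-module $A$ is \emph{greedy} if each $a_i$ maximizes $|Ra|$ among the elements $a\in A$ that satisfy
\[
Ra\cap(Ra_1+\dots+Ra_{i-1})=0 .
\]
We call these elements the \emph{candidates} at step $i$.
\end{definition}

Zero is always a candidate, so greedy sequences exist. The sum of the $Ra_i$ is direct, and the set of candidates can only shrink as $i$ grows. Hence $|Ra_1|\ge|Ra_2|\ge\cdots$, and $a_i=0$ for $i>\log_2|A|$.

\begin{lemma}\label{lem:greedy}
Let $(a_i)$ and $(b_i)$ be greedy sequences in $R$-modules $A$ and $B$.
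\begin{enumerate}
\item $A=\bigoplus_i Ra_i$, and likewise $B=\bigoplus_i Rb_i$.
\item If $B$ is a homomorphic image of $A$, then there is a surjective $R$-homomorphism $\rho\colon A\to B$ with $\rho(a_i)=b_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modules, submodules, and homomorphisms all split into components, one for each local factor of $R$. An element is a candidate exactly when each of its components is, and $|Ra|$ is the product of the sizes of the components of $Ra$. So the components of a greedy sequence are greedy. We may therefore assume that $R$ is local, with maximal ideal $pR$.

(1) Let $D=\bigoplus_i Ra_i$, and suppose that $D\ne A$. As $p$ is nilpotent, there is $c\notin D$ with $pc\in D$. Write $pc=\sum_i r_ia_i$. A term with $r_i=ps_i$ can be removed by replacing $c$ with $c-s_ia_i$. So we may assume that every $r_i$ is zero or a unit, and we take $r_i=1$ whenever $a_i=0$. Let $i$ be the first index for which $r_i$ is a unit.

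Since $c\notin D$, no unit multiple of $c$ lies in $D$. Therefore
\[
Rc\cap D=Rpc\subseteq\bigoplus_{j\ge i}Ra_j ,
\]
and so $c$ was a candidate at step $i$. But the projection of $D$ onto its $i$th summand maps $Rpc$ onto $Rr_ia_i=Ra_i$. Hence $|Rc|>|Rpc|\ge|Ra_i|$, contrary to the choice of $a_i$.

(2) For $j\ge0$, let $d_j(A)$ be the dimension of $p^jA/p^{j+1}A$ over the field $R/pR$. By (1), this is the number of indices $i$ with $p^ja_i\ne0$. The ideals of $R$ form a chain and $|Ra_i|=|R/\Ann(a_i)|$ is nonincreasing, so $\Ann(a_1)\subseteq\Ann(a_2)\subseteq\cdots$. It follows that
\[
p^ja_i=0\iff i>d_j(A),
\]
and the same holds for $B$. A surjection $A\to B$ maps $p^jA/p^{j+1}A$ onto $p^jB/p^{j+1}B$, so $d_j(A)\ge d_j(B)$. Thus $p^ja_i=0$ implies $p^jb_i=0$, that is, $\Ann(a_i)\subseteq\Ann(b_i)$. By (1), the map $\sum r_ia_i\mapsto\sum r_ib_i$ is well defined and surjective.
\end{proof}

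\section{Testing epimorphisms from $\Cop{\Ab}{\Cyc}$}\label{sec:cyc}
Let $A$ be an Abelian normal subgroup of a group $G$. A \emph{greedy sequence for $A$ in $G$} is defined as in Definition~\ref{def:greedy}, with the normal closure of $a$ in $G$ in place of $Ra$. Its first $\lfloor\log_2 n\rfloor$ terms include all the nontrivial ones, and can be found in polynomial time by trying every $a\in A$ at each step.

If $G=A\rtimes K\in\Cop{\Ab}{\Ab}$, then conjugation makes $A$ a module over $R=(\Z/|A|\Z)[K]$. The normal closure of $a\in A$ is then $Ra$, so the two notions of greedy sequence agree.

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
The algorithm has four steps, each of which takes polynomial time.
\begin{enumerate}
\item Find $x\in G$, of order $m$ say, such that the set $A$ of elements of $G$ of order coprime to $m$ is an Abelian subgroup of index $m$.
\item Let $B$ be the set of elements of $H$ of order coprime to $m$. Reject unless $B$ is an Abelian subgroup (which is then normal).
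\item Compute greedy sequences $(a_i)$ for $A$ in $G$ and $(b_i)$ for $B$ in $H$.
\item For each $y\in H$, test whether $x\mapsto y$, $a_i\mapsto b_i$ extends to an epimorphism $G\to H$. Output the first epimorphism found, and reject if there is none.
\end{enumerate}
Step~1 succeeds, because a generator of the cyclic complement has the stated property. Whichever $x$ is found, $A$ is normal, has order coprime to $m$, and meets $K=\gen{x}$ trivially. So $G=A\rtimes K$. Put $R=(\Z/|A|\Z)[K]$. By Lemma~\ref{lem:greedy}(1), $x$ and the $a_i$ generate $G$, so Step~4 can be done as in Section~\ref{sec:prelim}. Any output is an epimorphism.

Conversely, suppose that $f\colon G\to H$ is an epimorphism. Then $f(A)$ is an Abelian normal subgroup of $H$, of order coprime to $m$ and of index dividing $m$. Hence $f(A)=B$, and Step~2 does not reject. Let $k\in K$ act on $B$ as conjugation by $f(k)$. This makes $B$ an $R$-module, and $f$ restricts to a surjective $R$-homomorphism $A\to B$. Since $H=Bf(K)$ and $B$ is Abelian, the normal closure in $H$ of any $b\in B$ is $Rb$. So $(b_i)$ is a greedy sequence in this module, even though it was computed without knowledge of $f$.

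Lemma~\ref{lem:greedy}(2) now gives a surjective homomorphism $\rho\colon A\to B$ with $\rho(a_i)=b_i$ and
\[
\rho(kak^{-1})=f(k)\rho(a)f(k)^{-1}\qquad(a\in A,\ k\in K).
\]
By this identity, $ak\mapsto\rho(a)f(k)$ is a homomorphism from $G$ to $H$. Its image is $Bf(K)=H$, and it sends $x$ to $f(x)$ and each $a_i$ to $b_i$. So Step~4 succeeds for $y=f(x)$.
\end{proof}

\section{Testing epimorphisms from $\Cop{\Ab}{\ElemAb}$}\label{sec:elem}
Let $G=A\rtimes K\in\Cop{\Ab}{\Ab}$, let $R=(\Z/|A|\Z)[K]$, and fix a greedy sequence $(a_i)$ for $A$ in $G$. By Lemma~\ref{lem:greedy}(1), each $u\in A$ is uniquely a sum $\sum_i u_i$ with $u_i\in Ra_i$. Define
\[
L_u=\bigoplus_i Ru_i .
\]
These normal subgroups of $G$ can be listed in polynomial time. Up to isomorphism of the quotient, they account for all the normal subgroups of $G$ inside $A$.

\begin{lemma}\label{lem:list}
If $L\unlhd G$ and $L\le A$, then $G/L\cong G/L_u$ for some $u\in A$.
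\end{lemma}

\begin{proof}
Take a greedy sequence $(b_i)$ in $B=A/L$, and let $\rho\colon A\to B$ be as in Lemma~\ref{lem:greedy}(2). The sum of the $Rb_i$ is direct, so $\ker\rho=\bigoplus_i\Ann(b_i)\,a_i$. By Lemma~\ref{lem:ring}, $\Ann(b_i)=Rr_i$ for some $r_i\in R$. Thus $\ker\rho=L_u$ for $u=\sum_i r_ia_i$. So $A/L_u\cong A/L$ as $R$-modules, and
\[
G/L_u\cong(A/L_u)\rtimes K\cong(A/L)\rtimes K\cong G/L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elem}]
If $G$ is Abelian, use Theorem~\ref{thm:cyc}. Otherwise, find a prime $q$ dividing $|G|$ for which $G$ has the following property:
\begin{itemize}
\item[$(*)$] the elements of order coprime to $q$ form an Abelian subgroup, and the quotient by this subgroup is an elementary Abelian $q$-group.
\end{itemize}
Call this subgroup $A$. A Sylow $q$-subgroup $K$ is a complement to it. We claim that $H$ is a quotient of $G$ if and only if
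\begin{equation}\label{eq:test}
G/L_u\cong H\times\Z_q^{\,s}\qquad\text{for some $u\in A$ and $s\ge0$.}
\end{equation}

This condition is clearly sufficient. Conversely, let $f\colon G\to H$ be an epimorphism with kernel $N$, and let $L=N\cap A$. The group $V=NA/A\cong N/L$ is a subspace of the $\F_q$-vector space $G/A$, so $V\cong\Z_q^{\,s}$ for some $s$. Let $\sigma\colon G\to V$ be the natural map $G\to G/A$ followed by a linear projection onto $V$. For $g\in N$ we have $\sigma(g)=gA$, so the homomorphism $(f,\sigma)\colon G\to H\times V$ has kernel $L$. It is surjective because $|G/L|=|H|\,|V|$. Now Lemma~\ref{lem:list} gives \eqref{eq:test}.

To test \eqref{eq:test}, run through all $u\in A$. At most one value of $s$ makes the two orders equal. The group $G/L_u$ has property $(*)$, so discard $u$ if there is no such $s$ or if $H\times\Z_q^{\,s}$ fails $(*)$. Otherwise both groups lie in $\Cop{\Ab}{\ElemAb}$ and have order at most $|G|$, and Fact~\ref{fact:qst} applies.
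\end{proof}

\section{Testing epimorphisms onto Fitting-free groups}\label{sec:ff}
Let $G$ be any group, and fix a chief series $1=G_0<G_1<\dots<G_r=G$. Let
\[
C_i=\{g\in G:[g,G_i]\le G_{i-1}\}\unlhd G
\]
be the centralizer of the $i$th factor. The next lemma is a variant of the classical description of the Fitting subgroup as the intersection of the centralizers of the chief factors \cite[5.2.9]{Robinson}.

\begin{lemma}\label{lem:cent}
If $N\unlhd G$ and $G/N$ is Fitting-free, then $N$ is the intersection of those $C_i$ that contain it. (The empty intersection is $G$.)
\end{lemma}

\begin{proof}
Let $D$ be this intersection, so that $N\le D\unlhd G$. We first show that $[D,G_i]\le G_{i-1}N$ for every $i\ge1$. The normal subgroup $(N\cap G_i)G_{i-1}$ equals $G_i$ or $G_{i-1}$. In the first case, $[D,G_i]\le G_i\le G_{i-1}N$. In the second case, $[N,G_i]\le N\cap G_i\le G_{i-1}$. Then $C_i$ contains $N$, hence contains $D$, and so $[D,G_i]\le G_{i-1}$.

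Write bars for images in $G/N$, and suppose that $\overline D\ne1$. Choose the least $i$ for which $X=\overline D\cap\overline{G_i}$ is nontrivial. Then $[X,X]\le\overline D\cap\overline{G_{i-1}}=1$. So $X$ is a nontrivial Abelian normal subgroup of $G/N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
For each of the $2^r\le|G|$ subsets $I\subseteq\{1,\dots,r\}$, compute $N=\bigcap_{i\in I}C_i$. Check whether $G/N$ is Fitting-free, that is, whether every nonidentity element of $G/N$ has a non-Abelian normal closure. If so, test whether $G/N\cong H$ using Fact~\ref{fact:bcq}. Accept if one of these tests succeeds. By Lemma~\ref{lem:cent}, the kernel of every epimorphism $G\to H$ is among the subgroups tried.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noab}]
A quotient of $G$ has no Abelian composition factor, so it is Fitting-free. Reject if $H$ is not Fitting-free, and otherwise apply Theorem~\ref{thm:ff}.
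\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}
The greedy rule depends on coprimality. Let an involution act on $\Z_4\times\Z_2$ by $(i,j)\mapsto(i+2j,j)$. Every nonzero submodule contains $(2,0)$, and every cyclic submodule has order at most $4$, so no greedy sequence generates the module. For isomorphism, Skresanov \cite{Skresanov} has removed the coprimality assumption from Le Gall's theorem by other methods.

\begin{question}
Is \GpEpi in $\mathsf P$ when $G$ is an arbitrary extension of an Abelian group by a cyclic group?
\end{question}

Lemma~\ref{lem:list} holds for every Abelian complement, and \GpI is in $\mathsf P$ for $\Cop{\Ab}{\Ab}$ by \cite{BQ}. However, the projection $\sigma$ in the proof of Theorem~\ref{thm:elem} need not exist when the complement is not elementary Abelian.

\begin{question}
Is \GpEpi in $\mathsf P$ when $G\in\Cop{\Ab}{\Ab}$?
\end{question}

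\end{document}
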